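\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\frA{\mathfrak{A}}
\newcommand\WO{\mathring{W}}
\newcommand\cHO{\mathring{\mathcal{H}}}

\begin{document}

\title[A closed-form example of nonuniqueness]
{A closed-form example of nonuniqueness for parabolic equations
in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem that the Cauchy problem for
a uniformly parabolic equation $u_t=a(t,x)u_{xx}+f$ with measurable
$a$ can lose uniqueness in $W^{1,2}_p$ if $1<p<3/2$, and existence if
$p>3$. The solution and the coefficient are elementary functions, and
the equation is checked by factoring two quadratic polynomials. The
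ellipticity bound is explicit and tends to $1$ as $p\downarrow1$.
Equations in divergence form are covered as well.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(t,x)\in\bR^2$, the subscripts $t$ and $x$ indicate
generalized derivatives, and $Q=(0,1)\times\bR$. Our function classes
are those of \cite{Kr}. For $1<p<\infty$, the Sobolev space
$W^{1,2}_p$ is defined by the condition
$u,u_x,u_{xx},u_t\in L_p(\bR^2)$. A function on $Q$ belongs to
$\WO^{1,2}_p(Q)$ if it extends to an element of $W^{1,2}_p$ vanishing
for $t\le0$. We write $a\in\frA(1,\alpha)$ if $a\colon Q\to[1,\alpha]$
is Borel. Thus, solving
\begin{equation}\label{eq}
u_t=au_{xx}+f\quad\text{in }Q
\end{equation}
in $\WO^{1,2}_p(Q)$ means solving the Cauchy problem with zero initial
data.

Krylov \cite{Kr} discovered that uniqueness for this problem can fail
for every $p<3/2$, and existence for every $p>3$. Both facts come from
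a solution of the homogeneous equation of the form
$t^{-\gamma/2}w(x/\sqrt t)$ with $0<\gamma<1$. To obtain $w$, he
represents solutions of an Ornstein--Uhlenbeck equation by integrals,
finds their asymptotics, and glues two profiles at their inflection
points. The maximum principle and a study of these points as
$\gamma\to0$ and $\gamma\to1$ then give the behavior of the
ellipticity ratio.

The resulting function satisfies the Barenblatt equation
$u_t=\max(u_{xx},\alpha u_{xx})$. Self-similar solutions of that
equation had been found by Kamin, Peletier, and V\'azquez \cite{KPV}
by shooting in a phase plane, and in greater generality by Armstrong
and Trokhimtchouk \cite{AT} through a nonlinear eigenvalue problem.
Explicit bounds on their exponent are given in \cite{AT} and
\cite{AZ}. Recently Dong and Li \cite{DL} showed by convex integration
that the $W^{1,2}_p$ a priori estimate can fail for every $p\ne2$.
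Their range of $p$ is wider, but, as they point out, Krylov's theorem
remains the stronger one for $p<3/2$, because it gives nonuniqueness.

Our purpose is to prove Krylov's theorem without solving any
differential equation. We take a profile whose logarithmic derivative
is piecewise linear, so that $w$ is a Gaussian near the origin and a
shifted Gaussian on either side. For the right shift, $u_t$ and
$u_{xx}$ have a common linear factor. After it is cancelled,
$a=u_t/u_{xx}$ is a fraction whose bounds can be read off. No special
functions, maximum principle, or embedding theorems are needed.

The choice of profile is what is new here. The self-similar form, the
condition $p(2+\gamma)<3$, and the passage to the adjoint and
divergence form equations are taken from \cite{Kr}. Prescribing the
solution and recovering the coefficient from it is a familiar device.
It is used in \cite{DL}, and by Auscher, Egert, and Kosmala
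\cite{AEK}, who apply it to a Riccati equation to build self-similar
singular solutions with complex coefficients. The paper \cite{Kr} also
contains two-sided estimates of transition kernels. They are a separate
topic, and we neither use nor reprove them.

The theorems are stated in Section \ref{sec main}, and the example is
constructed in Section \ref{sec aux}. Section \ref{sec nondiv} treats
equation \eqref{eq}, and Section \ref{sec div} its counterpart in
divergence form.

\section{Main results}\label{sec main}

For $p\in(1,3/2)$ put
$$
\alpha_0(p)=\Big(\frac{4p-3}{3-2p}\Big)^2\in(1,\infty).
$$
The first two theorems are Theorems 2.1 and 2.3 of \cite{Kr}, with an
explicit ellipticity bound added.

\begin{theorem}\label{thm 1}
If $1<p<3/2$ and $\alpha>\alpha_0(p)$, then for some
$a\in\frA(1,\alpha)$ the space $\WO^{1,2}_p(Q)$ contains a positive
unbounded solution of $u_t=au_{xx}$. In particular, one can take
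$\alpha=\alpha(p):=p\,\alpha_0(p)$, which tends to $1$ as
$p\downarrow1$ and to $\infty$ as $p\uparrow3/2$.
\end{theorem}

\begin{theorem}\label{thm 2}
If $3<p<\infty$ and $\alpha>\alpha_0(p/(p-1))$, then one can find
$a\in\frA(1,\alpha)$ and $f\in C_0^\infty(Q)$ for which no
$u\in\WO^{1,2}_p(Q)$ satisfies \eqref{eq}.
\end{theorem}

\begin{remark}
For a given $\alpha>1$, the hypotheses of these theorems read
$$
1<p<\frac32\cdot\frac{\sqrt\alpha+1}{\sqrt\alpha+2}
\qquad\text{and}\qquad
p>3\cdot\frac{\sqrt\alpha+1}{\sqrt\alpha-1},
$$
respectively. In each case one coefficient serves the whole range
of $p$.
\end{remark}

We turn to the divergence form. Let $D=\partial/\partial x$,
$\Lambda=(1-D^2)^{1/2}$, and $\cHO^1_p(Q)=\Lambda\WO^{1,2}_p(Q)$. For
$u\in\cHO^1_p(Q)$ and $f\in L_p(Q)$, the equation
\begin{equation}\label{eq div}
u_t=(au_x)_x+\Lambda f\quad\text{in }Q
\end{equation}
is understood as an equality of functions of $t$ with values in
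$H^{-1}_p(\bR)=\Lambda L_p(\bR)$. The next two statements correspond
to Theorems 2.5 and 2.6 of \cite{Kr}.

\begin{theorem}\label{thm 3}
For $p$ and $\alpha$ as in Theorem \ref{thm 1}, one can find
$a\in\frA(1,\alpha)$ and a nonzero $u\in\cHO^1_p(Q)$ satisfying
\eqref{eq div} with $f=0$. Both $a$ and $u$ are infinitely
differentiable in $Q$, so $u$ is also a classical solution.
\end{theorem}

\begin{theorem}\label{thm 4}
For $p$ and $\alpha$ as in Theorem \ref{thm 2}, one can find
$a\in\frA(1,\alpha)$ and $f\in C_0^\infty(Q)$ for which no
$u\in\cHO^1_p(Q)$ satisfies \eqref{eq div}.
\end{theorem}

\section{Auxiliary results}\label{sec aux}

Fix $\alpha>1$ and put
$$
\gamma=\frac{2}{1+\sqrt\alpha}\in(0,1),\qquad k=2-\gamma\in(1,2),
$$
so that $\alpha=k^2/\gamma^2$. Let $m$ be the odd function on $\bR$
given by
$$
m(y)=\begin{cases}
ky,&0\le y\le1/2,\\
\gamma y+1-\gamma,&y\ge1/2.
\end{cases}
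$$
The two formulas agree at $y=1/2$, so $m$ is Lipschitz and
$\gamma\le m'\le k$. For $t>0$ define
\begin{equation}\label{Psi}
\Psi(t,x)=t^{-\gamma/2}\exp\Big(-\gamma\int_0^y m(s)\,ds\Big),
\qquad y=\frac{x}{k\sqrt{2t}}.
\end{equation}
In the half-plane $t>0$, the function $\Psi$ is continuously
differentiable and $\Psi_x=-\gamma m\Psi/(k\sqrt{2t})$ is locally
Lipschitz. Here and below $m=m(y)$. Differentiation gives
\begin{equation}\label{der}
\Psi_t=\frac{\gamma}{2t}\,(ym-1)\Psi,\qquad
\Psi_{xx}=\frac{\gamma}{2k^2t}\,(\gamma m^2-m')\Psi,
\end{equation}
the second formula being valid off the null set $|y|=1/2$.

\begin{lemma}\label{lem eq}
We have $\Psi_t=A(y)\Psi_{xx}$ for $t>0$, $|y|\ne1/2$, where
$$
A(y)=k\,\frac{1-ky^2}{1-\gamma ky^2}\quad\text{if }|y|\le\frac12,
\qquad
A(y)=\alpha\,\frac{\gamma|y|+1}{\gamma|y|+k}\quad\text{if }|y|>\frac12.
$$
Moreover, $1<A<\alpha$ on $\bR$.
\end{lemma}

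\begin{proof}
By symmetry we may assume that $y\ge0$. For $y<1/2$,
$$
ym-1=-(1-ky^2),\qquad \gamma m^2-m'=-k(1-\gamma ky^2).
$$
For $y>1/2$,
\begin{equation}\label{factor}
\begin{aligned}
ym-1&=(y-1)(\gamma y+1),\\
\gamma m^2-m'&=\gamma(m-1)(m+1)=\gamma^2(y-1)(\gamma y+k).
\end{aligned}
\end{equation}
In both cases $k^2(ym-1)=A\,(\gamma m^2-m')$, which by \eqref{der} is
the asserted equation.

If $y\le1/2$, then $z=ky^2<1/2$. The fraction $(1-z)/(1-\gamma z)$
decreases strictly from $1$ to $1/k$ on $[0,1/2]$, so
$1<A\le k<\alpha$. If $y>1/2$, then
$1/k<(\gamma y+1)/(\gamma y+k)<1$, so $1<\alpha/k<A<\alpha$.
\end{proof}

\begin{remark}
Here is how one arrives at $m$. The two expressions in \eqref{der}
must change sign together. If this is to happen at $y=1$, then
$m(1)=1$ and $m'(1)=\gamma$, and we use the straight line with these
data. It misses the origin, so it has to be bent to make $m$ odd and
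continuous. We bend it where both expressions are strictly negative,
and there no further matching is required.
\end{remark}

\begin{lemma}\label{lem W}
If $p>1$ and $p(2+\gamma)<3$, then $\Psi\in\WO^{1,2}_p(Q)$.
\end{lemma}

\begin{proof}
Take a smooth $\chi(t)$ equal to $1$ for $t\le1$ and to $0$ for
$t\ge2$. Put $U=\chi\Psi$ for $t>0$ and $U=0$ for $t\le0$. We write
$N$ for constants that do not depend on $(t,x)$. Since $m(0)=0$ and
$\gamma\le m'\le k$, we have $|m|\le k|y|$ and
$\Psi\le t^{-\gamma/2}e^{-\gamma^2y^2/2}$. Hence, for $t>0$,
$$
|U|+|U_x|+|U_{xx}|+|U_t|
\le Nt^{-1-\gamma/2}(1+y^2)e^{-\gamma^2y^2/2}.
$$
As $dx=k\sqrt{2t}\,dy$, the $p$th power of the right-hand side has
integral over $(0,2)\times\bR$ equal to
$$
N\int_0^2t^{(1-p(2+\gamma))/2}\,dt<\infty.
$$
It remains to see that the line $t=0$ contributes nothing to the
generalized derivatives of $U$. Integrate by parts against
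$\eta\in C_0^\infty(\bR^2)$ over $\{t>\varepsilon\}$. The only boundary
term is
$$
\int_\bR U(\varepsilon,x)\eta(\varepsilon,x)\,dx
=O(\varepsilon^{(1-\gamma)/2}),
$$
and it disappears as $\varepsilon\downarrow0$, because $\gamma<1$.
Thus $U\in W^{1,2}_p$.
\end{proof}

\section{Proof of Theorems \protect\ref{thm 1} and
\protect\ref{thm 2}}\label{sec nondiv}

\begin{proof}[Proof of Theorem \ref{thm 1}]
The inequality $\alpha>\alpha_0(p)$ says that
$1+\sqrt\alpha>2p/(3-2p)$, that is, $p(2+\gamma)<3$. By Lemmas
\ref{lem eq} and \ref{lem W}, the function $\Psi$ lies in
$\WO^{1,2}_p(Q)$ and solves the equation with the coefficient
$$
a^*(t,x):=A\big(x/(k\sqrt{2t})\big),\qquad a^*\in\frA(1,\alpha).
$$
It is positive and continuous in $Q$, and $\Psi(t,0)=t^{-\gamma/2}$ is
unbounded. The two limits of $\alpha(p)$ are evident from its formula.
\end{proof}

Note that $\sup a^*=\alpha$ and $a^*(t,0)=k<2$. So for
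$\alpha=\alpha(p)$ the actual ratio $\sup a^*/\inf a^*$ has the same
two limits as $\alpha(p)$.

\begin{proof}[Proof of Theorem \ref{thm 2}]
Let $q=p/(p-1)\in(1,3/2)$, and put
\begin{equation}\label{rev}
\Phi(t,x)=\Psi(1-t,x),\qquad a(t,x)=a^*(1-t,x).
\end{equation}
By the preceding proof, $\Phi_t=-a\Phi_{xx}$ in $Q$, and $\Phi$ extends
from $Q$ to an element of $W^{1,2}_q$ vanishing for $t\ge1$.

For all $u\in W^{1,2}_p$ and $\phi\in W^{1,2}_q$ we have
\begin{equation}\label{parts}
\int_{\bR^2}(u_t\phi_{xx}+u_{xx}\phi_t)\,dx\,dt=0.
\end{equation}
Indeed, for $u,\phi\in C_0^\infty(\bR^2)$ this is integration by parts,
and the general case follows from density and H\"older's inequality.
(For $p=2$ the same identity underlies the duality in \cite{DL}.)
If $u$ vanishes for $t\le0$ and $\phi$ is the extension of $\Phi$, then
the integrand is zero almost everywhere outside $Q$. Therefore
$$
\int_Q(u_t-au_{xx})\Phi_{xx}\,dx\,dt=0
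\quad\text{for every }u\in\WO^{1,2}_p(Q).
$$
By \eqref{der} and \eqref{factor}, $\Phi_{xx}>0$ in the part of $Q$
where $|x|>k\sqrt{2(1-t)}$. So \eqref{eq} has no solution in
$\WO^{1,2}_p(Q)$ if $f\in C_0^\infty(Q)$ is nonnegative, nonzero, and
supported in that region.
\end{proof}

\section{Proof of Theorems \protect\ref{thm 3} and
\protect\ref{thm 4}}\label{sec div}

To get the smoothness claimed in Theorem \ref{thm 3}, we round off the
corners of $m$.

\begin{lemma}\label{lem smooth}
One can modify $m$ and $A$ near $y=\pm1/2$ so that both are infinitely
differentiable, $1\le A\le\alpha$, and the function \eqref{Psi} still
satisfies $\Psi_t=A(y)\Psi_{xx}$ and the assertion of Lemma
\ref{lem W}.
\end{lemma}

\begin{proof}
For $0<\delta<1/2$, let $m_\delta$ be the convolution of $m$ with a
smooth even probability density supported in $(-\delta,\delta)$. It is
odd and $\gamma\le m_\delta'\le k$, which is all that the proof of
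Lemma \ref{lem W} requires. Also $|m_\delta-m|\le k\delta$, and
$m_\delta=m$ outside the $\delta$-neighborhoods of $\pm1/2$. In these
neighborhoods replace $A$ by $F(y,m_\delta,m_\delta')$, where
$$
F(y,r,s)=k^2\,\frac{1-yr}{s-\gamma r^2}.
$$
At $(y,r)=\pm(1/2,k/2)$ and for $s\in[\gamma,k]$, the denominator is
positive and $F$ is monotone in $s$. Hence these values of $F$ lie
between the one-sided limits of $A$ at $1/2$, both of which belong to
the open interval $(1,\alpha)$. By continuity and compactness, for
small $\delta$ the denominator stays positive and the new values of
$A$ stay in $(1,\alpha)$.

The new $A$ is smooth: it equals $F(y,m_\delta,m'_\delta)$, with a
nonvanishing denominator, for $|y|<1$, and it is unchanged for
$|y|>1/2+\delta$. The equation follows from \eqref{der}.
\end{proof}

We also use Mikhlin's theorem: if $\mu\in C^1(\bR\setminus\{0\})$ and
both $\mu(\xi)$ and $\xi\mu'(\xi)$ are bounded, then $\mu$ is a Fourier
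multiplier on $L_r(\bR)$ for $1<r<\infty$ (see
\cite[Ch.~IV, \S3]{St}). It shows that $R=D\Lambda^{-1}$ is bounded on
$L_r(\bR)$. Since $R$ acts in $x$ alone and commutes with derivatives,
it preserves $\WO^{1,2}_r(Q)$, and $B=\Lambda D=R(1-D^2)$ is bounded
from $W^{1,2}_r$ to $L_r(\bR^2)$. Both operators are real and
skew-symmetric, and $RB=BR=D^2$. Applying $\Lambda^{-1}$, we see that
for $u=\Lambda v$ with $v\in\WO^{1,2}_p(Q)$ equation \eqref{eq div} is
equivalent to
\begin{equation}\label{eq v}
v_t=R(aBv)+f.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm 3}]
Take $\Psi$ and $a=A(y)$ from Lemma \ref{lem smooth}. Then $v=R\Psi$
belongs to $\WO^{1,2}_p(Q)$ and $v_t=R(a\Psi_{xx})=R(aBv)$. Hence
$u=\Lambda v=\Psi_x$ is the required smooth nonzero solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 4}]
Take $\Phi$ and $a$ from \eqref{rev}, and suppose that
$v\in\WO^{1,2}_p(Q)$ solves \eqref{eq v}. Repeating the proof of
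\eqref{parts} with the skew-symmetric operator $B$ in place of $D^2$,
and restricting to $Q$ as before, we get
$$
\int_Qv_t\,B\Phi\,dx\,dt=\int_Q(Bv)\,\Phi_t\,dx\,dt.
$$
On the other hand,
$$
\int_QR(aBv)\,B\Phi\,dx\,dt=-\int_Qa(Bv)\,\Phi_{xx}\,dx\,dt
=\int_Q(Bv)\,\Phi_t\,dx\,dt.
$$
Subtraction gives $\int_Qf\,B\Phi\,dx\,dt=0$. But $B\Phi$ is not zero
in $Q$, because $RB\Phi=\Phi_{xx}$ is not. So some $f\in C_0^\infty(Q)$
violates this condition.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AT} S.N. Armstrong and M. Trokhimtchouk,
\emph{Long-time asymptotics for fully nonlinear homogeneous parabolic
equations}, Calc. Var. Partial Differential Equations \textbf{38}
(2010), 521--540; arXiv:0903.3068.

\bibitem{AZ} S.N. Armstrong and O. Zeitouni,
\emph{Local asymptotics for controlled martingales},
Ann. Appl. Probab. \textbf{26} (2016), 1467--1494.

\bibitem{AEK} P. Auscher, M. Egert, and B.W. Kosmala,
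\emph{Singular solutions to parabolic equations in one space
dimension}, preprint (2026), arXiv:2609.17351.

\bibitem{DL} H. Dong and Z. Li,
\emph{On one-space dimensional parabolic equations with measurable
coefficients: Sobolev estimates and the Alexandrov maximum principle},
preprint (2026), arXiv:2609.25568.

\bibitem{KPV} S. Kamin, L.A. Peletier, and J.L. V\'azquez,
\emph{On the Barenblatt equation of elasto-plastic filtration},
Indiana Univ. Math. J. \textbf{40} (1991), 1333--1362.

\bibitem{Kr} N.V. Krylov,
\emph{On parabolic equations in one space dimension},
Comm. Partial Differential Equations \textbf{41} (2016), 644--664;
arXiv:1505.02330.

\bibitem{St} E.M. Stein,
\emph{Singular integrals and differentiability properties of
functions}, Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}

\end{document}
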